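# Discretising Differential Games with First-Order Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence problem for differential games asks how closely the value of a continuous-time zero-sum game is approximated by the value of the alternating game in which the players move every $h$ time units. The classical error bound is $O(\sqrt h)$. An $O(h)$ bound is known when the dynamics is a sum of two terms with convex ranges, one for each player.

We show that the error is $O(h)$ as soon as the player who moves first has finitely many controls, however the two controls interact, and that convexity is unnecessary for sums. With $N$ controls, the worst-case error is $\Theta(\min\{Nh,\sqrt h\})$. For control sets with covering numbers $O(\delta^{-m})$, the optimal order of convergence is $\max\{1/2,\,1/(1+m)\}$.

## 1 Introduction

Differential games, introduced by Isaacs [12], model the control of a continuous system against an adversary. The state follows an equation $\dot x=f(x,a,b)$. Player Min chooses $a$ and wants the cost of the trajectory to be low, while player Max chooses $b$ and wants it to be high. The value of the game solves a Hamilton–Jacobi equation whose Hamiltonian is in general neither convex nor concave [9].

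The standard way to compute this value, which goes back to Fleming [10] and Friedman [11], is to let the players alternate at intervals of length $h$. The basic question is then the speed at which the discrete value converges. In 1985, Souganidis [20] obtained the bound $O(\sqrt h)$ for Lipschitz data, matching the bound of Crandall and Lions [6] for finite differences. The extremal aiming method of Krasovskii and Subbotin [14] has the same accuracy. The square root cannot be removed for all games, as the tangential games of Spencer [21] and of Kohn and Serfaty [13] show.

Better estimates have required additional structure. With a single player, first-order bounds are due to Capuzzo-Dolcetta and Ishii [5] under semiconcavity, and to Sandberg [19] for nonconvex differential inclusions. For games, algorithms based on Minkowski sums and differences are analysed in [7, 17]. Recently, Bokanowski and Warin [4, Theorem 2.7] proved an $O(h)$ bound for *separated* dynamics $f=f_1(x,a)+f_2(x,b)$, assuming that the sets $f_1(x,A)$ and $f_2(x,B)$ are convex.

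Here we determine the convergence speed in terms of one quantity: the covering number $N(\delta)$ of the controls of Min, for a distance that only sees how they interact with those of Max. The error is at most a constant times
$$\min\Big\{\sqrt h,\ \inf_{\delta\ge0}\big(\delta+N(\delta)\,h\big)\Big\}.$$
We have $N(0)=1$ for separated dynamics, and $N(0)\le|A|$ for every dynamics. First-order convergence therefore holds for all separated games, and for all games in which Min has finitely many controls. The second class is a natural one: it describes a digital controller switching between finitely many modes, each of which responds to disturbances in its own way.

**Structure of the article.** Section 3 proves that the continuous and discrete games can imitate each other up to the distance above. Section 4 derives the convergence speed, builds a sampled controller that loses only $O(h)$, and gives matching lower bounds. Full proofs are in the appendix.

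To our knowledge, the strongest earlier first-order result for nonlinear games is that of [4], and $O(\sqrt h)$ was the best general bound for coupled controls, even with finite control sets. The closest results we know for finitely many coupled moves are those of Alur, Forejt, Moarref and Trivedi [1] and of Le Roux, Pauly and Raskin [15]. They assume that velocities do not depend on the state, and characterise when a player can keep the state bounded.

**Disclosure:** This paper was written by an AI system.

## 2 Definitions

### 2.1 Differential games

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the uniform norm on $C([0,T];\mathbb R^d)$.

**Definition 1.** A **differential game** is a tuple $\mathcal G=(A,B,f,x_0,T,\Phi)$, where:

- $A$ and $B$ are non-empty compact metric spaces, the **control sets** of Min and Max.
- $f:\mathbb R^d\times A\times B\to\mathbb R^d$ is continuous, bounded in norm by $M$, and $L$-Lipschitz in its first argument.
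- $x_0\in\mathbb R^d$ is the initial state and $T>0$ is the horizon.
- $\Phi:C([0,T];\mathbb R^d)\to\mathbb R$ is a $K$-Lipschitz **cost**.

Measurable controls $u:[0,T]\to A$ and $v:[0,T]\to B$ determine a trajectory $x^{u,v}$, the solution of $\dot x=f(x,u,v)$ with $x(0)=x_0$. A **strategy** of Max is a map $\sigma$ from controls $u$ to controls $v$ that is non-anticipative: if $u=u'$ almost everywhere on $[0,t]$, then $\sigma[u]=\sigma[u']$ almost everywhere on $[0,t]$. The **(upper) value** of Elliott and Kalton [8] is
$$\mathsf{Val}=\sup_\sigma\inf_u\ \Phi\big(x^{u,\sigma[u]}\big).$$
All our results apply to the lower value after exchanging the players.

The cost is **terminal** if $\Phi(x)=g(x(T))$ for a $K$-Lipschitz function $g$. Definition 1 also covers costs such as $\max_t g(x(t))$, used for safety and reachability. Running costs and Lipschitz dependence on time are handled by adding coordinates to the state.

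### 2.2 Time discretisation

Fix $n\ge1$, and let $h=T/n$ and $t_k=kh$.

**Definition 2.** The **discrete game** $\mathcal G_h$ has rounds $k=0,\dots,n-1$. In round $k$, Min picks $a_k\in A$, then Max picks $b_k\in B$, and the state moves according to
$$y_0=x_0,\qquad y_{k+1}=y_k+h\,f(y_k,a_k,b_k).$$
A strategy $\tau$ of Max gives $b_k$ as a function of $a_0,\dots,a_k$. For $\mathbf a\in A^n$, we denote by $y^{\mathbf a,\tau}$ the piecewise affine path equal to $y_k$ at time $t_k$. The **discrete value** is $\mathsf{Val}_h=\sup_\tau\inf_{\mathbf a}\Phi(y^{\mathbf a,\tau})$.

For a terminal cost, backward induction gives $\mathsf{Val}_h=W_0(x_0)$, where
$$W_n=g,\qquad W_k(x)=\min_{a\in A}\max_{b\in B}W_{k+1}\big(x+hf(x,a,b)\big).\tag{1}$$
This is the usual semi-discrete scheme for the Isaacs equation (see [3, 4]).

**Definition 3.** The games $\mathcal G$ and $\mathcal G_h$ are **$\varepsilon$-close** if the following hold.

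1. For every $\sigma$ there is a $\tau$ such that, for every $\mathbf a$, some $u$ satisfies $\|x^{u,\sigma[u]}-y^{\mathbf a,\tau}\|\le\varepsilon$.
2. For every $\tau$ there is a $\sigma$ such that, for every $u$, some $\mathbf a$ satisfies $\|x^{u,\sigma[u]}-y^{\mathbf a,\tau}\|\le\varepsilon$.

**Lemma 4.** *If $\mathcal G$ and $\mathcal G_h$ are $\varepsilon$-close, then $|\mathsf{Val}_h-\mathsf{Val}|\le K\varepsilon$.*

*Proof.* By item 1, for every $\sigma$ some $\tau$ satisfies $\inf_{\mathbf a}\Phi(y^{\mathbf a,\tau})\ge\inf_u\Phi(x^{u,\sigma[u]})-K\varepsilon$. Hence $\mathsf{Val}_h\ge\mathsf{Val}-K\varepsilon$. Item 2 gives the other inequality. ∎

### 2.3 Coupling

**Definition 5.** The **coupling distance** between $a,a'\in A$ is
$$D(a,a')=\sup_{x,b,b'}\big|f(x,a,b)-f(x,a,b')-f(x,a',b)+f(x,a',b')\big|.$$
For $\delta\ge0$, the **coupling number** $N(\delta)$ is the least number of closed $D$-balls of radius $\delta$ that cover $A$. It may be infinite.

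Thus $D(a,a')=0$ when the effect of replacing $a$ by $a'$ does not depend on what Max plays.

**Example 6.** We always have $N(0)\le|A|$. If the dynamics is separated, then $N(0)=1$. More generally, $N(0)\le N$ if Min chooses a mode $i\in\{1,\dots,N\}$ and an input $c$, and $f=p_i(x,c)+q_i(x,b)$. If $f$ is Lipschitz in $a$, uniformly in $x$ and $b$, and $A$ can be covered by $O(\delta^{-m})$ balls of radius $\delta$, then $N(\delta)=O(\delta^{-m})$.

## 3 Closeness of the continuous and discrete games

We first record the classical estimate in the form we need. Its proof, by extremal aiming [14], is recalled in the appendix.

**Proposition 7.** *The games $\mathcal G$ and $\mathcal G_h$ are $\varepsilon$-close for $\varepsilon=\big(2+e^{3LT/2}\sqrt{4+LT}\big)M\sqrt{Th}$.*

Extremal aiming prevents the gap between the two plays from growing in its current direction. Sideways errors of size $h$ still add up in squares over $T/h$ rounds, which produces the square root. The next theorem, our main result, avoids this accumulation.

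**Theorem 8 (First-order closeness).** *Let $\delta\ge0$ and $N\in\mathbb N$ satisfy $N(\delta)\le N$. Then $\mathcal G$ and $\mathcal G_h$ are $\varepsilon$-close for*
$$\varepsilon=e^{LT}\big(2\delta T+7\,dNM(1+LT)\,h\big).$$

*Proof idea.* Suppose that $A$ is finite and that $f$ does not depend on $x$. Given a discrete strategy $\tau$, Max must answer a continuous control $u$ that may switch arbitrarily fast.

For each $a\in A$, Max holds one *ticket*. He obtains it by playing $a$ on behalf of Min in the discrete game and recording the answer $b$ of $\tau$. Whenever $u(t)=a$, he replies with this $b$. Once $u$ has spent a total time $h$ on $a$, the ticket is used up, and he plays another round of the discrete game to replace it.

A used-up ticket has caused exactly the same displacement in both games. The gap between the plays is therefore due only to the $|A|$ current tickets, and is at most $|A|Mh$ at all times.

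When $f$ depends on $x$, a ticket may be used far from the place where it was issued. However, the tickets for a given $a$ have disjoint lifetimes. The resulting errors thus sum to at most a constant times $h$ times the length of the trajectory, plus $O(h)$.

In the general case, one ticket serves a whole $D$-ball. The controls that Min really used during one ticket are averaged, and then paid back in the next ticket for that ball, by means of Lemma 9 below. The same lemma converts continuous answers of Max into discrete ones, which gives the other direction. ∎

Pooling short stretches of time into full steps is the principle of sum-up rounding [18]. Vialard and Ouaknine [22] apply it inside a pair of mimicking strategies, to the delays spent in one location of a weighted timed game. One clock per control is also the usual device for continuous-time bandits [16]. What lets us treat coupled controls is that each round is played *before* the time it accounts for has been spent.

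**Lemma 9 (Online rounding).** *Let $C$ be a non-empty set. Let $\varphi:\mathbb R^d\times C\to\mathbb R^d$ be bounded by $M'$ and $L'$-Lipschitz in its first argument. There is a deterministic procedure that receives pairs $(z_j,w_j)$ with $w_j\in\operatorname{conv}\varphi(z_j,C)$, for $j=0,1,\dots$, and answers each one immediately with some $c_j\in C$, so that for all $r$,*
$$\Big|\sum_{j<r}\big(\varphi(z_j,c_j)-w_j\big)\Big|\le d\Big(2M'+L'\sum_{0<j<r}|z_j-z_{j-1}|\Big).$$

*Proof idea.* Keep a reserve of $d$ units of mass on $C$. Add the new request, and use Carathéodory's theorem to concentrate the resulting $d+1$ units on $d+1$ points. One of these points carries a full unit, and we output it. ∎

This is an online relative of the rounding lemma of Bárány and Grinberg [2]. The convexification argument of [19] serves the same purpose for one player.

## 4 Convergence speed of the discrete value

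**Theorem 10.** *Every differential game satisfies the following.*

1. *If $N=N(0)$ is finite, then*
$$|\mathsf{Val}_h-\mathsf{Val}|\le 7\,dNKM\,(1+LT)\,e^{LT}\,h.$$
*This holds with $N=1$ for separated dynamics, and with $N\le|A|$ when $A$ is finite.*
2. *If $N(\delta)=O(\delta^{-m})$ as $\delta\to0$, then $|\mathsf{Val}_h-\mathsf{Val}|=O\big(h^{\max\{1/2,\,1/(1+m)\}}\big)$.*

*Proof.* Apply Lemma 4. For item 1, use Theorem 8 with $\delta=0$. For item 2, use Theorem 8 with $\delta=h^{1/(1+m)}$ if $m<1$, and Proposition 7 otherwise. ∎

No convexity, semiconcavity or Isaacs condition is assumed, and $B$ is arbitrary. When $f$ does not depend on $x$, the bound in item 1 is $7dNKMh$, whatever the horizon.

### 4.1 Sampled controllers

A controller that reads the state every $h$ time units faces a disturbance that may vary between samples. We account for this by convexifying the moves of Max. Let $\bar{\mathcal G}$ be the game in which Max picks $b_0,\dots,b_d\in B$ and convex weights $\lambda_0,\dots,\lambda_d$, with velocity $\bar f=\sum_j\lambda_jf(x,a,b_j)$.

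> **Sampled controller**
>
> **Input:** A game $\mathcal G$ with terminal cost $g$, and a step $h=T/n$.
>
> **Step 1:** Compute the functions $\bar W_k$ given by (1) for $\bar{\mathcal G}$. Let $\alpha_k(x)$ attain the minimum that defines $\bar W_k(x)$.
>
> **Step 2:** At time $t_k$, read $x(t_k)$, and hold the control $\alpha_k(x(t_k))$ until time $t_{k+1}$.

**Corollary 11.** *Suppose that $N=N(0)$ is finite. From every initial state, and against every measurable control of Max, the sampled controller ensures*
$$g(x(T))\le\mathsf{Val}+8\,dNKM\,(1+LT)\,e^{LT}\,h.$$

See the proof in Appendix B.1.

### 4.2 Lower bounds

All our lower bounds, apart from one trivial case, come from a single family of planar games.

**Definition 12.** Let $A$ be a family of closed intervals $a=[a^-,a^+]$ whose union is $[-2,2]$, and which is compact as a set of pairs $(a^-,a^+)$. The **interval game** over $A$ has $B=[-1,1]$, $T=1$, initial state $0\in\mathbb R^2$, terminal cost $g(x)=2|x_1|+x_2$, and dynamics
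$$f(a,b)=\begin{cases}b\,(1,-a^+)&\text{if }b\ge0,\\ b\,(1,-a^-)&\text{if }b\le0.\end{cases}$$

We may take $L=0$ and $M=K=\sqrt5$. Moreover,
$$D(a,a')\le|a^--a'^-|+|a^+-a'^+|.\tag{2}$$

**Lemma 13.** *Every interval game has $\mathsf{Val}=0$. Let $(\xi_0-\rho,\xi_0+\rho)\subseteq[-1,1]$ be a window, and let $0<\gamma\le\rho/2$. If every interval of $A$ that meets the window has length at most $\gamma$, then*
$$\mathsf{Val}_h\ge\tfrac12\min\{\gamma,\ \rho h/\gamma\}.$$

*Proof idea.* Max follows a convex quadratic potential. The best that Min can do is to make both of his moves almost tangent to a level curve. When her intervals are short, the curvature of the potential outweighs the remaining angle, so Max gains in every round. ∎

**Theorem 14 (Optimality).**

1. *Fix $d\ge2$. Let $E(N,h)$ be the supremum of $|\mathsf{Val}_h-\mathsf{Val}|$ over the games in $\mathbb R^d$ with $T=1$, $L\le1$, $M,K\le3$ and $|A|\le N$. There is a constant $C_d$ such that, for all $N\ge1$ and all $h=1/n$,*
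$$\tfrac1{16}\min\{Nh,\sqrt h\}\le E(N,h)\le C_d\min\{Nh,\sqrt h\}.$$
2. *For every $m>0$, there are a game with $N(\delta)=O(\delta^{-m})$ and a constant $c>0$ such that $\mathsf{Val}_h-\mathsf{Val}\ge c\,h^{\max\{1/2,\,1/(1+m)\}}$ for all small $h$.*
3. *Let $\psi$ be any function with $\psi(\delta)\to\infty$ as $\delta\to0$. There is a game with $N(\delta)\le\psi(\delta)$ for all small $\delta>0$, and $(\mathsf{Val}_h-\mathsf{Val})/h\to\infty$.*

*Proof idea.* Apply Lemma 13 to intervals of equal length, to intervals of polynomially decreasing length, and to blocks of very rapidly decreasing length, respectively. ∎

By item 3, a growth condition on coupling numbers guarantees first-order convergence only if it bounds them along some sequence $\delta\to0$. The game used for $m\ge1$ is a variant of those in [13, 21]. Its dynamics $b\,(1,-a)$ is bilinear on a product of intervals, so it satisfies the Isaacs condition and has convex velocity sets. Thus, of the two hypotheses in [4], convexity can simply be dropped, whereas separation cannot.

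## Conclusion

We have determined the worst-case convergence speed of time-discretised differential games, both in terms of the number of controls of the first mover and in terms of the growth exponent of its coupling numbers. The speed is linear in the step for all games with finitely many such controls, and for all separated games. For terminal costs, the same accuracy is achieved by a sampled state feedback.

Our lower bounds concern classes of games, and an individual game with unbounded coupling numbers may still converge at first order. It would be interesting to characterise these games. We also do not know the optimal dependence of Theorem 8 on the dimension.

## A Proofs of Section 3

Whenever a construction allows several choices, we fix a rule for making them in advance. We write $x$ and $y$ for the continuous and discrete trajectories being compared. Both are $M$-Lipschitz in time.

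One convention is used whenever we build $\tau$ from $\sigma$. Given $\mathbf a$, let $u=a_k$ on $[t_k,t_{k+1})$, and let $v=\sigma[u]$. Since $\sigma$ is non-anticipative, the moves $a_0,\dots,a_k$ determine $v$ almost everywhere on $[0,t_{k+1}]$. Max may therefore use this part of $v$ when choosing $b_k$.

### A.1 Proof of Proposition 7

Let $z_k=y_k-x(t_k)$. In both directions we arrange that
$$z_k\cdot\big(f(y_k,a_k,b_k)-f(y_k,u(s),v(s))\big)\le0\quad\text{for }s\in[t_k,t_{k+1}).\tag{3}$$

Given $\sigma$, let $b_k$ minimise $z_k\cdot f(y_k,a_k,b)$ over $b\in B$. Then (3) holds.

Given $\tau$, let $a_k$ minimise $\max_b z_k\cdot f(y_k,a,b)$ over $a\in A$, and let $b_k$ be the answer of $\tau$. On $[t_k,t_{k+1})$, let $v(s)$ maximise $z_k\cdot f(y_k,u(s),b)$ over $b\in B$. By the measurable selection theorem, $v(s)$ can be chosen as a Borel function of $u(s)$. This defines a non-anticipative $\sigma$, and (3) holds.

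We have $|z_{k+1}-z_k|\le2Mh$, and $|y_k-x(s)|\le|z_k|+Mh$ during round $k$. Hence (3) gives
$$|z_{k+1}|^2\le|z_k|^2+2Lh|z_k|(|z_k|+Mh)+4M^2h^2\le(1+3Lh)|z_k|^2+(4+LT)M^2h^2.$$
Since $z_0=0$, it follows that $|z_k|^2\le e^{3LT}(4+LT)M^2Th$. Between two consecutive times $t_k$, the gap grows by at most $2Mh\le2M\sqrt{Th}$. ∎

### A.2 Proof of Lemma 9

For a finitely supported non-negative measure $\mu$ on $C$, write $\varphi(z,\mu)=\int\varphi(z,c)\,d\mu(c)$. The procedure maintains such a measure $\mu_j$, of total mass $d$. The initial measure $\mu_0$ is arbitrary.

On input $(z_j,w_j)$, the vector $(\varphi(z_j,\mu_j)+w_j)/(d+1)$ lies in $\operatorname{conv}\varphi(z_j,C)$. By Carathéodory's theorem, there is a measure $\nu_j$ of mass $d+1$, with at most $d+1$ atoms, such that
$$\varphi(z_j,\nu_j)=\varphi(z_j,\mu_j)+w_j.$$
Some atom $c_j$ of $\nu_j$ has mass at least $1$. Output $c_j$, and obtain $\mu_{j+1}$ by removing one unit of mass from $\nu_j$ at $c_j$.

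By construction, $\varphi(z_j,c_j)-w_j=\varphi(z_j,\mu_j)-\varphi(z_j,\mu_{j+1})$. For $r\ge1$, the sum of these terms over $j<r$ is
$$\varphi(z_0,\mu_0)-\varphi(z_{r-1},\mu_r)+\sum_{0<j<r}\big(\varphi(z_j,\mu_j)-\varphi(z_{j-1},\mu_j)\big).$$
Every $\mu_j$ has mass $d$, which gives the bound. ∎

### A.3 Proof of Theorem 8

If $Nh>T$, any two trajectories are within $2MT\le\varepsilon$ of each other. We therefore assume $Nh\le T$.

**Splitting the dynamics.** Choose $\bar a_1,\dots,\bar a_N\in A$ such that the sets $A_i=\{a:D(a,\bar a_i)\le\delta\}$ cover $A$. These sets are compact, because $D$ is a supremum of continuous functions. The **class** $\pi(a)$ of $a$ is the least $i$ with $a\in A_i$. The map $\pi$ is Borel.

Fix $b_*\in B$, and set
$$p(x,a)=f(x,a,b_*),\qquad q_i(x,b)=f(x,\bar a_i,b)-f(x,\bar a_i,b_*).$$
The function $p$ is bounded by $M$ and is $L$-Lipschitz in $x$. Each $q_i$ is bounded by $2M$ and is $2L$-Lipschitz in $x$. By the definition of $D$,
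$$|f(x,a,b)-p(x,a)-q_i(x,b)|\le\delta\quad\text{whenever }a\in A_i.\tag{4}$$

**The defect.** For a continuous play $(u,v)$ and a discrete trajectory $y$, let
$$e(t)=y(t)-x_0-\int_0^tf\big(y(s),u(s),v(s)\big)\,ds.$$
Then $|y(t)-x(t)|\le|e(t)|+L\int_0^t|y(s)-x(s)|\,ds$. By Grönwall's inequality, it suffices in each direction to ensure that
$$|e(t)|\le2\delta T+7\,dNM(1+LT)\,h\quad\text{for all }t\in[0,T].\tag{5}$$

#### From $\sigma$ to $\tau$

For each class $i$, Max runs one copy of the procedure of Lemma 9, with $\varphi=q_i$ and $C=B$. In round $k$, let $i=\pi(a_k)$. He gives the $i$-th copy the pair $(y_k,w_k)$, where
$$w_k=\frac1h\int_{t_k}^{t_{k+1}}q_i(y_k,v(s))\,ds,$$
and plays its output as $b_k$. The input is admissible, since $w_k$ lies in the convex hull of the compact set $q_i(y_k,B)$.

We have
$$e(t_{k+1})-e(t_k)=\int_{t_k}^{t_{k+1}}\big(f(y_k,a_k,b_k)-f(y(s),a_k,v(s))\big)\,ds.$$
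Replace $y(s)$ by $y_k$, and apply (4) to both terms. The terms $p(y_k,a_k)$ cancel, so
$$\big|e(t_{k+1})-e(t_k)-h\big(q_i(y_k,b_k)-w_k\big)\big|\le LMh^2+2\delta h.$$

The points given to any one copy appear in order along $y$, so their total variation is at most $MT$. Summing over the rounds, and applying Lemma 9 to each class, we get
$$|e(t_k)|\le LMTh+2\delta T+Nd\,(4M+2LMT)\,h$$
for every $k$. As $e$ is $2M$-Lipschitz, it follows that $|e(t)|\le2\delta T+dNM(6+3LT)h$ for all $t$. This implies (5).

#### From $\tau$ to $\sigma$

Extend the discrete game to $n+N$ rounds, letting $\tau$ answer $b_*$ in the additional rounds. Fix a control $u$.

**Tickets.** Let $\theta_i(t)$ be the Lebesgue measure of $\{s\le t:\pi(u(s))=i\}$. These functions are continuous and non-decreasing, and $\sum_i\theta_i(t)=t$.

A **ticket** of class $i$ is a pair $(i,j)$ with $j\in\{0,1,\dots\}$ and $jh\le\theta_i(T)$. It is **issued** at the first time at which $\theta_i$ equals $jh$. Its **successor** is $(i,j+1)$, if this is a ticket. Number the tickets $0,1,\dots$ in order of issue, breaking ties by class, and let $s_k$ be the issue time of ticket $k$.

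The number of tickets issued during $[0,t]$ is $\kappa(t)=\sum_i(\lfloor\theta_i(t)/h\rfloor+1)$. Thus
$$t<\kappa(t)\,h\le t+Nh.\tag{6}$$
In particular, there are more than $n$ and at most $n+N$ tickets. Since $\kappa(t)\le k$ for $t<s_k$, and $\kappa(s_k)>k$, (6) also gives
$$s_k\le t_k\le s_k+Nh.\tag{7}$$

If ticket $k$ is $(i,j)$, define
$$E_k=\{t\in[0,T]:\pi(u(t))=i,\ jh\le\theta_i(t)<(j+1)h\}.$$
The sets $E_k$ partition $[0,T]$. Each has measure at most $h$ and is contained in $[s_k,T]$. If ticket $k$ has a successor $k'$, then $E_k\subseteq[s_k,s_{k'})$ and $E_k$ has measure exactly $h$. In that case we can define
$$w_k=\frac1h\int_{E_k}p(y_k,u(s))\,ds\ \in\ \operatorname{conv}p(y_k,A_i)$$
as soon as $y_k$ is known.

**The strategy.** For each class $i$, Max runs one copy of the procedure of Lemma 9, with $\varphi=p$ and $C=A_i$. When ticket $k$, of class $i$, is issued, he plays round $k$ of the discrete game as follows.

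- If $k$ is the first ticket of its class, then $a_k=\bar a_i$.
- Otherwise, $k$ is the successor of a ticket $l<k$. He gives $(y_l,w_l)$ to the $i$-th copy, and takes its output as $a_k$.
- In both cases, $b_k$ is the answer of $\tau$ to $a_0,\dots,a_k$.

Note that $a_k\in A_i$. Finally, set $\sigma[u](t)=b_k$ for $t\in E_k$. This is a measurable control.

Suppose that $u=u'$ almost everywhere on $[0,t]$. Then the functions $\theta_i$ agree on $[0,t]$, so the same tickets are issued during $[0,t]$, in the same order. By induction on $k$, they carry the same moves $a_k$ and $b_k$, because $w_l$ only involves times before $s_k$. Hence $\sigma$ is non-anticipative.

We take $\mathbf a=(a_0,\dots,a_{n-1})$, and prove (5) for $v=\sigma[u]$.

**Bounding the defect.** Fix $t\in[0,T]$, and let $\kappa=\kappa(t)$. The sets $E_k$ with $k\ge\kappa$ do not meet $[0,t]$. Therefore
$$e(t)=y(t)-y_\kappa+\sum_{k<\kappa}\Delta_k,\qquad \Delta_k=hf(y_k,a_k,b_k)-\int_{E_k\cap[0,t]}f\big(y(s),u(s),b_k\big)\,ds.$$
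By (6), $|y(t)-y_\kappa|\le NMh$.

Fix a class $i$, and let $k_0<\dots<k_r$ be its tickets issued during $[0,t]$. Then $rh\le\theta_i(t)$. The last of these tickets satisfies $|\Delta_{k_r}|\le2Mh$.

For $j<r$, the set $E_{k_j}$ lies in $[0,t]$ and has measure $h$. Write $z_j=y_{k_j}$. By (7), every $s\in E_{k_j}$ satisfies
$$|y(s)-z_j|\le M\big(s_{k_{j+1}}-s_{k_j}+Nh\big).$$
Replace $y(s)$ by $z_j$ in $\Delta_{k_j}$, and apply (4) to both terms. The same control $b_{k_j}$ appears in both, so the terms $q_i(z_j,b_{k_j})$ cancel. This leaves
$$\big|\Delta_{k_j}-h\big(p(z_j,a_{k_j})-w_{k_j}\big)\big|\le2\delta h+LMh\big(s_{k_{j+1}}-s_{k_j}+Nh\big).$$
Summed over $j<r$, the right-hand side is at most
$$2\delta\,\theta_i(t)+LMh\big(T+N\theta_i(t)\big).\tag{8}$$

It remains to bound $S_i=\sum_{j<r}\big(p(z_j,a_{k_j})-w_{k_j}\big)$, and we may assume $r\ge1$. The output of the $i$-th copy on input $(z_j,w_{k_j})$ is $a_{k_{j+1}}$. Shifting indices gives
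$$\begin{aligned}S_i={}&\sum_{j<r}\big(p(z_j,a_{k_{j+1}})-w_{k_j}\big)+p(z_0,a_{k_0})-p(z_{r-1},a_{k_r})\\&+\sum_{0<j<r}\big(p(z_j,a_{k_j})-p(z_{j-1},a_{k_j})\big).\end{aligned}$$
The total variation of the points $z_j$ is at most $M(T+Nh)\le2MT$. By Lemma 9,
$$|S_i|\le(d+1)(2M+2LMT)\le4dM(1+LT).$$

Now sum over the $N$ classes. Since $\sum_i\theta_i(t)\le T$, the terms (8) add up to at most $2\delta T+2NLMTh$. Altogether,
$$|e(t)|\le NMh+2NMh+2\delta T+2NLMTh+4dNM(1+LT)h,$$
which implies (5). ∎

## B Proofs of Section 4

### B.1 Proof of Corollary 11

The game $\bar{\mathcal G}$ has the same constants $M$ and $L$ as $\mathcal G$. It also has the same coupling distance, because a set and its convex hull have the same diameter.

We first check that $\mathsf{Val}(\bar{\mathcal G})\le\mathsf{Val}(\mathcal G)$. In the construction of $\tau$ from $\sigma$ in Appendix A.1, the move $b_k$ minimises a linear form over $f(y_k,a_k,B)$, and hence over its convex hull. That construction therefore turns strategies of $\bar{\mathcal G}$ into strategies of $\mathcal G_{h'}$, for any step $h'$, with the same estimate. Thus $\mathsf{Val}(\bar{\mathcal G})\le\mathsf{Val}_{h'}(\mathcal G)+O(\sqrt{h'})$. Letting $h'\to0$ and using Proposition 7 proves the claim.

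Theorem 10, applied to $\bar{\mathcal G}$, now gives
$$\bar W_0(x_0)\le\mathsf{Val}(\mathcal G)+7dNKM(1+LT)e^{LT}h.\tag{9}$$

By induction on (1), each $\bar W_k$ is $Ke^{LT}$-Lipschitz. Consider a play of the sampled controller against a control $v$, and let $a=\alpha_k(x(t_k))$. The average of $f(x(t_k),a,v(s))$ over $[t_k,t_{k+1}]$ lies in $\operatorname{conv}f(x(t_k),a,B)$. By Carathéodory's theorem, it equals $\bar f(x(t_k),a,\beta)$ for some move $\beta$ of $\bar{\mathcal G}$. Hence
$$\big|x(t_{k+1})-x(t_k)-h\bar f(x(t_k),a,\beta)\big|\le LMh^2/2.$$
By the choice of $a$,
$$\bar W_{k+1}(x(t_{k+1}))\le\bar W_k(x(t_k))+Ke^{LT}LMh^2/2.$$
Summing over $k$ and using (9) gives the result. ∎

### B.2 Proof of Lemma 13

**The value is zero.** By always playing $0$, Max ensures that $\mathsf{Val}\ge0$.

For $\eta>0$, let $G(x)=x_2+2\sqrt{x_1^2+\eta^2}$. Then $G\ge g$, the gradient of $G$ has the form $(\xi,1)$ with $|\xi|\le2$, and $\partial_1^2G\le2/\eta$. In each round of the discrete game, let Min pick an interval that contains the current $\xi$. Then $(\xi,1)\cdot f(a,b)\le0$ for every $b$, so $G$ increases by at most $h^2/\eta$.

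It follows that $\mathsf{Val}_h\le2\eta+h/\eta$. Let $h\to0$, using Proposition 7, and then let $\eta\to0$. We obtain $\mathsf{Val}\le0$.

**The lower bound.** Use the rescaled state $X=y_k/h$, so that each round adds $f(a,b)$ to $X$. Set
$$P(X)=X_2+\xi_0X_1+\gamma X_1^2,\qquad \xi=\xi_0+2\gamma X_1.$$
As long as $2\gamma|X_1|<\rho$, Max plays whichever of $b=1$ and $b=-1$ increases $P$ more. Once this inequality fails, he *stops*, and plays $0$ in all remaining rounds.

Before he stops, $\xi$ lies in the window. The two possible increments of $P$ are
$$\xi-a^++\gamma\qquad\text{and}\qquad a^--\xi+\gamma.$$
If $\xi\notin a$, one of them exceeds $\gamma$. If $\xi\in a$, then $a$ meets the window, so their mean $\gamma-(a^+-a^-)/2$ is at least $\gamma/2$. Thus $P$ starts at $0$ and increases by at least $\gamma/2$ in every round before Max stops.

Throughout the play, $\gamma|X_1|\le\rho/2+\gamma\le\rho$. Since $|\xi_0|+\rho\le1$, this gives
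$$g(X)-P(X)=2|X_1|-\xi_0X_1-\gamma X_1^2\ge|X_1|.$$
If Max never stops, the final state has $P(X)\ge n\gamma/2$. Otherwise it has $P(X)\ge0$ and $|X_1|\ge\rho/(2\gamma)$. As $g$ is positively homogeneous and $nh=1$, in both cases
$$g(y_n)=h\,g(X)\ge\tfrac12\min\{\gamma,\ \rho h/\gamma\}.\qquad∎$$

### B.3 Proof of Theorem 14

**Item 1.** The upper bound follows from Theorem 10, Proposition 7 and Lemma 4. For the lower bound it suffices to treat $d=2$, since further coordinates can be left constant.

Suppose that $N\ge8$ and $n\ge4$, and let $N'=\min\{N,\lfloor4\sqrt n\rfloor\}$. Then $N'\ge8$. Cut $[-2,2]$ into $N'$ intervals of length $\gamma=4/N'$. Lemma 13, with $\xi_0=0$ and $\rho=1$, gives
$$\mathsf{Val}_h-\mathsf{Val}\ge\tfrac12\min\{4/N',\ N'h/4\}=N'h/8\ge\tfrac18\min\{Nh,\sqrt h\}.$$

In the remaining cases, $\min\{Nh,\sqrt h\}\le8h$. Take $A$ to be a singleton, $B=\{-1,1\}$, $f=(b,0)$, initial state $0$, and terminal cost $-|x_1-h/2|$. Then $\mathsf{Val}=0$. The discrete state stays in $h\mathbb Z^2$, so $\mathsf{Val}_h\le-h/2$. Hence $E(N,h)\ge h/2\ge\frac1{16}\min\{Nh,\sqrt h\}$.

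**Item 2.** For $m\ge1$, let $A$ consist of all one-point intervals in $[-2,2]$. By (2), $N(\delta)=O(1/\delta)$. For $h\le1/4$, Lemma 13 with $\xi_0=0$, $\rho=1$ and $\gamma=\sqrt h$ gives $\mathsf{Val}_h\ge\sqrt h/2$.

For $0<m<1$, let $\beta=1/m-1$. Let $A$ consist of $[-2,0]$, $[0,0]$, $[1,2]$, and the intervals
$$I_j=\big[(j+1)^{-\beta},\,j^{-\beta}\big],\qquad j\ge1.$$

To bound the coupling numbers, fix $J\ge1$ and consider $[0,0]$ together with the $I_j$ for $j\ge J$. Both endpoints vary monotonically along this family. By (2), the $D$-distance between two members is at most the difference between their sums $a^-+a^+$, and these sums lie in $[0,2J^{-\beta}]$. There are $J+1$ other intervals, so
$$N(\delta)\le J+2+2J^{-\beta}/\delta.$$
Taking $J=\lceil\delta^{-m}\rceil$ gives $N(\delta)=O(\delta^{-m})$.

Now consider the window $\big((2J)^{-\beta},J^{-\beta}\big)$, which has radius $\rho=\frac12(1-2^{-\beta})J^{-\beta}$. The only intervals that meet it are of the form $I_j$ with $j\ge J$, and they have length at most $\gamma=\beta J^{-1/m}$. We have $\rho/\gamma=(1-2^{-\beta})J/(2\beta)$, which is at least $2$ for large $J$.

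Lemma 13 then gives $\mathsf{Val}_h\ge c'\min\{J^{-1/m},Jh\}$, where $c'>0$ depends only on $m$. With $J=\lceil h^{-m/(1+m)}\rceil$, both terms are at least $2^{-1/m}h^{1/(1+m)}$.

**Item 3.** Choose positive numbers $\gamma_k$, for $k\ge4$, and let $r_k=\sum_{l\ge k}l\gamma_l$. We take them small enough that $r_4\le1$, and that $\psi(\delta)\ge k^2+3$ whenever $0<\delta<2r_k$. Let $A$ consist of $[-2,0]$, $[0,0]$, $[r_4,2]$ and, for each $k\ge4$, the $k$ intervals of length $\gamma_k$ that tile $[r_{k+1},r_k]$.

Suppose that $2r_{k+1}\le\delta<2r_k$. By (2), every interval contained in $[0,r_{k+1}]$ is within distance $\delta$ of $[0,0]$. There are at most $k^2+2$ other intervals. Hence $N(\delta)\le k^2+3\le\psi(\delta)$.

Finally, apply Lemma 13 to the window $(r_{k+1},r_k)$, with $\gamma=\gamma_k$ and $\rho=k\gamma_k/2$. It gives $\mathsf{Val}_h\ge\frac12\min\{\gamma_k,kh/2\}$. Therefore $\liminf_{h\to0}\mathsf{Val}_h/h\ge k/4$ for every $k\ge4$, while $\mathsf{Val}=0$. ∎
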